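\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=140mm,height=220mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Idl}{\mathsf{Idl}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\dia}{\Diamond}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\parents}{par}

\title{An exponentiable topos that is not a retract\\ of a locally finitely presentable one}
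\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Grothendieck topos is exponentiable if and only if it is a continuous category. Locally finitely presentable toposes are therefore exponentiable, and so are their retracts by geometric morphisms. We show that there are other exponentiable toposes. We construct a compact, locally compact, sober $T_1$-space of weight $\aleph_2$ whose topos and $\infty$-topos of sheaves are both exponentiable, but whose frame of open sets is not a retract of any algebraic frame. This one space thus answers the retract question negatively for locales, for toposes and for $\infty$-toposes. For locales its weight is optimal: every continuous frame of weight at most $\aleph_1$ is a retract of an algebraic frame.
\end{abstract}

\section{Introduction}

\subsection*{Continuous objects as retracts of finitary ones}

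A complete lattice is \emph{algebraic} when each element is a join of compact ones, and \emph{continuous} when each element is the join of the elements way below it. The two notions are closely tied: the continuous lattices are exactly the retracts of algebraic lattices by maps preserving directed joins [Gierz \emph{et al.}, 2003]. The same pattern recurs in category theory. Continuous categories are retracts of categories of ind-objects [Johnstone and Joyal, 1982], and dualizable stable $\infty$-categories are retracts of compactly generated ones [Lurie, 2018; Efimov, 2024].

In geometry, continuity characterises the objects for which function spaces exist. A locale is exponentiable if and only if its frame is continuous [Hyland, 1981]. A Grothendieck topos is exponentiable if and only if it is a continuous category [Johnstone and Joyal, 1982, Theorem 4.10], and the same holds for $\infty$-toposes [Anel and Lejay, 2018; Lurie, 2018, Theorem 21.1.6.12]. In particular, every locally finitely presentable topos is exponentiable, and exponentiability passes to retracts. The basic examples, such as sheaves on a compact Hausdorff space, can be obtained by combining these two facts. This raises the converse question.

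\begin{quote}
\emph{Is every exponentiable topos a retract, by geometric morphisms, of a locally finitely presentable topos? Is every continuous frame a retract, by frame homomorphisms, of an algebraic frame?}
\end{quote}

The general retraction theorems do not answer this, because one of the two maps they provide need not preserve finite limits. For a continuous frame $L$, the join map $\Idl(L)\to L$ is a frame homomorphism, and it has the section $a\mapsto\{b\mid b\ll a\}$. This section preserves joins, but it preserves finite meets only when $L$ is stably compact. In that case one obtains the classical theorem that the stably compact spaces are the retracts of spectral spaces [Johnstone, 1982, VII.4.6], which figures in recent work on sheaves and $K$-theory [Aoki, 2025; Lehner, 2026]. This is the closest earlier result known to us. We have found no answer to the general question in the literature.

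\subsection*{A space glued along chains}

With Theorem \ref{main} we answer the question negatively, for locales, toposes and $\infty$-toposes at once. For each infinite set $J$ we construct a space $X_J$, the union of an open and a closed Hausdorff subspace. The closed part is the cube $[0,1]^J$. A point of the open part is an incoherent family of closed subsets of the finite-dimensional cubes. When such families approach the family of projections of a connected chain $F\subseteq[0,1]^J$, they converge to every point of $F$.

The intersection of a connected chain with a box is connected, and this makes $\Sh(X_J)$ exponentiable. On the other hand, a retraction from an algebraic frame would provide, for each coordinate, an exact splitting of one fixed compact element. Each splitting has a threshold, and it depends on only countably many coordinates. If $|J|\geq\aleph_2$, two of the splittings are independent of each other, and a single chain through both thresholds shows that they have no common refinement.

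The argument excludes more than retractions. There is not even a frame embedding of $\Op(X_J)$ into an algebraic frame that has a \emph{join-preserving} left inverse. Consequently $X_J$ admits no pseudo-open, pseudo-epimorphic map from a locally compact Hausdorff space. Maps of this kind are the ones by which Harnisch and Kirchberg [2005] characterise the primitive ideal spaces of separable nuclear C*-algebras.

\subsection*{The least weight of a counterexample}

In Theorem \ref{small} we prove that every continuous frame with a basis of at most $\aleph_1$ elements is a retract of an algebraic frame. Hence $\aleph_2$ is exactly the least weight of a counterexample among locales. No hypothesis beyond ZFC is used.

A change of behaviour between $\aleph_1$ and $\aleph_2$ is familiar from the congruence lattice problem [Huhn, 1989; Wehrung, 2007; R\r{u}\v{z}i\v{c}ka, 2008] and from the theorem that the hyperspace of $2^{\aleph_2}$ is not dyadic [Shapiro, 1976]. We owe to that literature the method of playing a free set against a refinement property, and the use of hyperspaces as a source of examples, although we need none of these theorems. The Dini functions in our positive result are adapted from Kirchberg's; see [Harnisch and Kirchberg, 2005].

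\subsection*{Overview of contents}

Section \ref{prelim} collects what we need about frames and sheaves. In Section \ref{space} we construct $X_J$. In Section \ref{obstruction} we prove that no retraction exists when $|J|\geq\aleph_2$; this uses only general topology. In Section \ref{expo} we prove that $\Sh(X_J)$ is exponentiable, and we deduce the main theorem. Section \ref{weight}, which can be read directly after Section \ref{prelim}, contains the positive result.

\subsection*{Further work}

Section \ref{weight} concerns frames only. We do not decide whether $\aleph_2$ is also the least possible weight of a counterexample among toposes. It would also be useful to have an intrinsic description of those continuous frames that are retracts of algebraic ones.

\section{Preliminaries}\label{prelim}

\subsection*{Frames and semilattices}

In a frame, $a\ll b$ means that every directed set whose join is above $b$ has a member above $a$. An element $c$ is \emph{compact} if $c\ll c$. The continuous frames are, up to isomorphism, the frames $\Op(Z)$ of open subsets of locally compact sober spaces, and in them the relation $\ll$ interpolates [Gierz \emph{et al.}, 2003]. The \emph{weight} of a frame is the least size of a subset that generates it under joins.

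If $c$ is compact in an algebraic frame and $c\leq x\vee y$, then
\begin{equation}\label{refine}
c=a\vee b\quad\text{for some compact $a\leq x$ and $b\leq y$.}
\end{equation}
Indeed, $c=(c\wedge x)\vee(c\wedge y)$ is a directed join of elements of this form.

By a \emph{semilattice} we mean a join-semilattice with $0$; homomorphisms preserve finite joins. A semilattice $D$ is \emph{distributive} if $c\leq x\vee y$ implies $c=a\vee b$ with $a\leq x$ and $b\leq y$. Its ideals then form an algebraic frame $\Idl(D)$. Filtered colimits of distributive semilattices are distributive. Conversely, every countable distributive semilattice is the colimit of a sequence
\[2^{P_0}\longrightarrow 2^{P_1}\longrightarrow 2^{P_2}\longrightarrow\cdots\]
of finite powersets and semilattice homomorphisms [Bulman-Fleming and McDowell, 1978; Goodearl and Wehrung, 2001, Section 6]. Any given homomorphism $2^P\to D$ with $P$ finite factors through some term of the sequence, so we may take it as the first term.

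\subsection*{Sheaves}

Throughout, $\Sh(Z)$ denotes either the topos of sheaves of sets or the $\infty$-topos of sheaves of spaces on $Z$, the latter not hypercompleted. Our arguments apply to both readings. For $\infty$-toposes, ``locally finitely presentable'' means compactly generated. We identify an open set with the sheaf it represents. For a sheaf $\G$ and a subset $A\subseteq Z$, we write $\G[A]$ for the colimit of $\G(U)$ over the open neighbourhoods $U$ of $A$.

We use the following standard facts. The references treat sheaves of spaces; for sheaves of sets the facts are classical.
\begin{itemize}
\item[(S1)] Let $\B$ be a basis of $Z$ that is closed under finite intersections. Restriction to $\B$ is an equivalence between $\Sh(Z)$ and the sheaves on $\B$, and it commutes with sheafification. In particular $\B$ generates $\Sh(Z)$ under colimits [Hoyois, 2014, Lemma C.3].
\item[(S2)] Let $j$ be the inclusion of an open subset and $i$ that of its complement. Every sheaf $\G$ is the pullback of $j_*j^*\G\to i_*i^*j_*j^*\G\leftarrow i_*i^*\G$ [Lurie, 2009, 7.3.2; Lurie, 2017, A.8].
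\item[(S3)] If $A$ is closed in a paracompact Hausdorff space, then $\G[A]\to(\G|_A)(A)$ is invertible. (Apply [Lurie, 2009, 7.1.5.6] to $\G$ and to its iterated path sheaves.)
\item[(S4)] If $A$ is closed in a compact Hausdorff space, then $\G\mapsto\G[A]$ preserves filtered colimits [Lurie, 2009, 7.3.4.9--11].
\end{itemize}

\subsection*{Continuous categories}

A topos $\E$ is \emph{continuous} if the colimit functor $\Ind(\E)\to\E$ has a left adjoint. As recalled in the Introduction, this is equivalent to exponentiability. The next lemma is a form of the usual criterion by compact morphisms; compare [Lurie, 2018, Section 21.1; Efimov, 2024].

\begin{lemma}\label{criterion}
Suppose that $\E$ is generated under colimits by objects $c=\colim_{n\in\mathbb N}c_n$ for which each transformation $\Map(c_{n+1},-)\to\Map(c_n,-)$ factors through a functor $\Gamma_n$ preserving filtered colimits. Then $\E$ is continuous.
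\end{lemma}

\begin{proof}
We must show that $\Map(c,\colim-)$ is corepresentable on $\Ind(\E)$ for every $c$. Since $\Ind(\E)$ is cocomplete, the objects $c$ with this property are closed under colimits. So we may assume that $c$ is one of the generators. For a filtered diagram $(x_\lambda)$, interleaving the two towers gives
\begin{align*}
\lim_n\colim_\lambda\Map(c_n,x_\lambda)
&\simeq\lim_n\colim_\lambda\Gamma_n(x_\lambda)
\simeq\lim_n\Gamma_n(\colim_\lambda x_\lambda)\\
&\simeq\lim_n\Map(c_n,\colim_\lambda x_\lambda)
\simeq\Map(c,\colim_\lambda x_\lambda).
\end{align*}
Thus the ind-object $(c_n)_n$ corepresents the functor.
\end{proof}

\begin{lemma}\label{subterminal}
The frame of subterminal objects of a locally finitely presentable topos is algebraic.
\end{lemma}

\begin{proof}
Directed joins of subterminal objects are filtered colimits, so the support of a finitely presentable object is a compact element. A subterminal object is a colimit of finitely presentable objects, and hence the join of their supports.
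\end{proof}

\section{The space of the counterexample}\label{space}

Let $J$ be an infinite set, and give $S=[0,1]^J$ the product topology and the product order. A \emph{box} is a product of intervals, all but finitely many equal to $[0,1]$. We count the empty set as a box. The open boxes form a basis of $S$ that is closed under finite intersections.

For a compact Hausdorff space $Z$, let $H(Z)$ be the space of non-empty closed subsets with the Vietoris topology. It is compact Hausdorff, and it is metrisable if $Z$ is. Put
\[N=\{F\in H(S)\mid F\text{ is connected and totally ordered}\}.\]
Being disconnected is an open condition on $F$, and so is containing two incomparable points. Hence $N$ is compact. For $A\subseteq S$ we write
\[\dia A=\{F\in N\mid F\cap A\neq\emptyset\}.\]
The operator $\dia$ preserves unions, open sets and closed sets. It does not preserve intersections, but we have the following.

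\begin{lemma}\label{connected}
If an open box $O$ is the union of open sets $O_1$ and $O_2$, then $\dia O_1\cap\dia O_2=\dia(O_1\cap O_2)$.
\end{lemma}

\begin{proof}
Let $F\in N$. The order topology of $F$ is Hausdorff and coarser than its compact subspace topology, so the two agree. Thus $F$ is a connected linearly ordered space, and its order-convex subset $F\cap O$ is connected. If this subset meets both $O_1$ and $O_2$, it meets their intersection.
\end{proof}

Now let $u$ range over the non-empty finite subsets of $J$, with projections $\pi_u\colon S\to[0,1]^u$, and put
\[K=\prod_u H([0,1]^u).\]
A closed set $F\subseteq S$ equals $\bigcap_u\pi_u^{-1}\pi_uF$. So the continuous map $F\mapsto(\pi_uF)_u$ is injective, and we use it to regard $N$ as a closed subspace of $K$. Let $T=K\setminus N$.

\begin{definition}\label{defX}
The space $X=X_J$ has as underlying set the disjoint union of $S$ and $T$. A subset $U$ is open when
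\[U_S:=U\cap S\ \text{ is open in $S$}\qquad\text{and}\qquad U_K:=(U\cap T)\cup\dia U_S\ \text{ is open in $K$.}\]
\end{definition}

Suppose that $O\subseteq S$ and $W\subseteq K$ are open and $\dia O\subseteq W$. Then
\[\langle O,W\rangle:=O\cup(W\cap T)\]
is open in $X$, because $\langle O,W\rangle_K=W\setminus(N\setminus\dia O)$. Every open set $U$ has this form, namely $U=\langle U_S,U_K\rangle$. The assignments $U\mapsto U_S$ and $U\mapsto U_K$ preserve unions, and
\[U\cap U'=\langle U_S\cap U'_S,\ U_K\cap U'_K\rangle.\]
So we have indeed defined a topology. In it $S$ is a closed subspace and $T$ an open subspace, each with its original topology. We abbreviate $\langle O,K\rangle=O\cup T$ to $\widehat O$. The assignment $O\mapsto\widehat O$ preserves binary unions and intersections.

Write $U'\Subset U$ when $\overline{U'_S}\subseteq U_S$ and $\overline{U'_K}\subseteq U_K$, the closures being taken in $S$ and in $K$.

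\begin{proposition}\label{basic}
\begin{enumerate}
\item Every open $U\subseteq X$ is the directed union of the open sets $U'\Subset U$. If $U_S$ is a box, it suffices to take those $U'$ for which $U'_S$ is a box.
\item $U'\Subset U$ implies $U'\ll U$. Hence $\Op(X)$ is a continuous frame.
\item $X$ is a compact, locally compact, sober $T_1$-space of weight $|J|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sets $U'\Subset U$ are closed under finite unions. A point of $U\cap T$ has a neighbourhood $W$ in $K$ with $\overline W\subseteq U_K$, and then $\langle\emptyset,W\rangle\Subset U$. Next let $O$ be open with $\overline O\subseteq U_S$. The compact set $\dia\overline O$ has an open neighbourhood $W$ with $\overline W\subseteq U_K$, and then $\langle O,W\rangle\Subset U$. These sets cover $U$. If $U_S$ is a box, any compact subset of it lies in an open box $O$ with $\overline O\subseteq U_S$, which gives the second claim.

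(2) This follows from the compactness of $S$ and $K$, since $U\mapsto U_S$ and $U\mapsto U_K$ preserve unions and jointly reflect inclusions.

(3) We have $X\Subset X$, so $X$ is compact. Points of $S$ are closed, and the complement of $t\in T$ is $\langle S,K\setminus\{t\}\rangle$. An irreducible closed set either lies in the Hausdorff space $S$, or has a dense open part in the Hausdorff space $T$; in both cases it is a singleton. So $X$ is sober, and it is locally compact by (2). Finally, $S$ and $K$ have bases of size $|J|$ that are closed under finite unions, and in the proof of (1) we may take $O$ and $W$ from these bases. The weight is at least $|J|$ because $S$ is a subspace.
\end{proof}

\section{The obstruction to a retraction}\label{obstruction}

Call $M\subseteq J$ a \emph{support} of $C\subseteq K$ if membership of a point $k$ in $C$ depends only on the coordinates $k_u$ with $u\subseteq M$. The following is classical [Ross and Stone, 1964].

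\begin{lemma}\label{support}
The closure of an open set $W\subseteq K$ has a countable support.
\end{lemma}

\begin{proof}
A product of second countable spaces satisfies the countable chain condition. A maximal disjoint family of non-empty basic open subsets of $W$ is therefore countable. Its union is dense in $W$ and involves only countably many coordinates. The same coordinates determine its closure.
\end{proof}

Suppose now that we are given an algebraic frame $L$ and maps
\begin{equation}\label{splitting}
\Op(X)\xrightarrow{\ \sigma\ }L\xrightarrow{\ \rho\ }\Op(X),\qquad\rho\circ\sigma=\id,
\end{equation}
where $\sigma$ is a frame homomorphism and $\rho$ preserves joins. For $d\in L$ we put
\[\Phi(d)=\overline{\rho(d)_K}\subseteq K.\]
Then $\Phi$ preserves finite joins, and each $\Phi(d)$ has a countable support.

\begin{lemma}\label{trace}
If $d\in L$ is compact and $d\leq\sigma(\widehat O)$, then $\Phi(d)\cap N\subseteq\dia O$.
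\end{lemma}

\begin{proof}
By Proposition \ref{basic} and compactness, $d\leq\sigma(U')$ for some $U'\Subset\widehat O$. Then $\rho(d)\subseteq U'$, so $\Phi(d)\subseteq\overline{U'_K}\subseteq T\cup\dia O$.
\end{proof}

\begin{theorem}\label{noretract}
If $|J|\geq\aleph_2$, there are no $L$, $\sigma$ and $\rho$ as in \eqref{splitting}.
\end{theorem}

\begin{proof}
Assume that they exist. Fix an index $o\in J$, and let $\alpha$ and $\beta$ range over $J\setminus\{o\}$. Write $e_j\in S$ for the $j$-th unit vector.

\emph{The splittings.} Consider the open sets
\[O=\{x\in S\mid x_o>0\},\qquad O_\alpha^-=\{x\in O\mid x_\alpha<1\},\qquad O_\alpha^+=\{x\in O\mid x_\alpha>0\}.\]
We have $e_o\in\widehat O=\rho\sigma(\widehat O)$, and $\rho$ preserves joins. So there is a compact $c\leq\sigma(\widehat O)$ with $e_o\in\rho(c)$. As $O=O_\alpha^-\cup O_\alpha^+$, we can use \eqref{refine} to choose, for every $\alpha$, compact elements with
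\[c=c_\alpha^-\vee c_\alpha^+,\qquad c_\alpha^-\leq\sigma(\widehat{O_\alpha^-}),\qquad c_\alpha^+\leq\sigma(\widehat{O_\alpha^+}).\]
Put $C_\alpha=\Phi(c_\alpha^-)$, and let $M_\alpha$ be a countable support of $C_\alpha$.

\emph{The thresholds.} For $t\in[0,1]$, let $F_\alpha(t)\in N$ be the polygonal path with successive vertices
\[0,\qquad te_o,\qquad te_o+e_\alpha,\qquad e_o+e_\alpha.\]
It depends continuously on $t$. The path $F_\alpha(0)$ misses $O_\alpha^-$, so $F_\alpha(0)\notin C_\alpha$ by Lemma \ref{trace}. On the other hand, $e_o$ does not lie in $\rho(c_\alpha^+)\subseteq\widehat{O_\alpha^+}$, so it lies in $\rho(c_\alpha^-)$. Since $e_o\in F_\alpha(1)$, we get $F_\alpha(1)\in\rho(c_\alpha^-)_K\subseteq C_\alpha$. As $C_\alpha$ is closed, the number
\[t_\alpha=\min\{t\in[0,1]\mid F_\alpha(t)\in C_\alpha\}\]
exists and is positive.

\emph{An independent pair.} Take $J_1\subseteq J\setminus\{o\}$ of size $\aleph_1$. Choose $\beta\neq o$ outside $J_1\cup\bigcup_{\alpha\in J_1}M_\alpha$, and then $\alpha\in J_1\setminus M_\beta$. Thus
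\[\alpha\neq\beta,\qquad\beta\notin M_\alpha,\qquad\alpha\notin M_\beta.\]
These conditions are symmetric, so we may assume $t_\alpha\leq t_\beta$. Let $G\in N$ be the polygonal path with successive vertices
\[0,\quad t_\alpha e_o,\quad t_\alpha e_o+e_\alpha,\quad t_\beta e_o+e_\alpha,\quad t_\beta e_o+e_\alpha+e_\beta,\quad e_o+e_\alpha+e_\beta.\]
Its projections satisfy
\begin{equation}\label{proj}
\pi_uG=\pi_uF_\alpha(t_\alpha)\ \text{ if }\beta\notin u,\qquad\pi_uG=\pi_uF_\beta(t_\beta)\ \text{ if }\alpha\notin u.
\end{equation}
On $G$, the inequality $x_\beta>0$ forces $x_\alpha=1$. Hence
\begin{equation}\label{miss}
G\notin\dia(O_\alpha^-\cap O_\beta^+).
\end{equation}

For $0\leq t<t_\beta$ define $k^t\in K$ by
\[k^t_u=\begin{cases}\pi_uF_\beta(t)&\text{if }\alpha\notin u,\\ \pi_uG&\text{if }\alpha\in u.\end{cases}\]
If $\beta\notin u$, then $\pi_uF_\beta(t)$ does not depend on $t$. So by \eqref{proj}, $k^t_u=\pi_uF_\alpha(t_\alpha)$ for all $u$ with $\beta\notin u$. Since $\beta\notin M_\alpha$, we get $k^t\in C_\alpha$. Likewise $k^t$ agrees with $F_\beta(t)$ on all $u\subseteq M_\beta$, so $k^t\notin C_\beta$. By \eqref{proj} again, $k^t$ converges to $G$ as $t$ increases to $t_\beta$. Therefore
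\begin{equation}\label{limit}
G\in\overline{C_\alpha\setminus C_\beta}.
\end{equation}

\emph{The contradiction.} Apply \eqref{refine} to $c_\alpha^-\leq c_\beta^-\vee c_\beta^+$. It gives a compact $d\leq c_\alpha^-\wedge c_\beta^+$ with $c_\alpha^-\leq c_\beta^-\vee d$. Then $C_\alpha\subseteq C_\beta\cup\Phi(d)$, so $G\in\Phi(d)$ by \eqref{limit}. But $\sigma$ preserves binary meets, so $d\leq\sigma(\widehat{O_\alpha^-\cap O_\beta^+})$. Now Lemma \ref{trace} contradicts \eqref{miss}.
\end{proof}

\begin{remark}
When $t_\alpha<t_\beta$, the points $k^t$ could be replaced by actual chains, so the argument would take place inside $N$. The incoherent families in $T$ are needed for the case $t_\alpha=t_\beta$. They allow one of two equal thresholds to move while the other stays fixed.
\end{remark}

Since $\rho$ was not required to preserve meets, the theorem also rules out several kinds of covering.

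\begin{corollary}\label{covers}
Let $|J|\geq\aleph_2$.
\begin{enumerate}
\item There is no open surjection, and no essential surjection, from a locally finitely presentable topos onto $\Sh(X)$.
\item If $P$ is a locally compact Hausdorff space, no injective map $\Op(X)\to\Op(P)$ preserves all joins and all meets. In particular, $X$ is not an open continuous image of $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
An injective frame homomorphism $\sigma$ with a left adjoint $\rho$ satisfies $\rho\circ\sigma=\id$, and $\rho$ preserves joins. In (1), the inverse image functor restricts to such a $\sigma$ on subterminal objects, and Lemma \ref{subterminal} applies.

In (2), we likewise get a frame homomorphism $\Op(X)\to\Op(P)$ with a join-preserving left inverse. Let $D$ be the lattice of relatively compact open subsets of $P$. Then $U\mapsto\{V\in D\mid\overline V\subseteq U\}$ is a frame homomorphism $\Op(P)\to\Idl(D)$, and taking unions is a join-preserving left inverse. Composing, we obtain maps as in \eqref{splitting}.
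\end{proof}

The maps excluded in (2) are those induced by pseudo-open, pseudo-epimorphic maps $P\to X$ in the sense of [Harnisch and Kirchberg, 2005].

\section{Exponentiability}\label{expo}

In this section $J$ is any infinite set. We shall express sections of a sheaf on $X$ in terms of sheaves on the compact Hausdorff spaces $S$, $N$ and $K$. The first step is where connectedness is used.

\begin{lemma}\label{boxsheaf}
For every $\G\in\Sh(N)$, the presheaf $Q\colon O\mapsto\G(\dia O)$ is a sheaf on the basis of open boxes of $S$.
\end{lemma}

\begin{proof}
All boxes in this proof are open. Call a sieve $R$ on a box $O$ \emph{effective} if $Q$ satisfies descent for the restriction of $R$ to every box $O'\subseteq O$. The effective sieves form a Grothendieck topology, namely the finest one for which $Q$ is a sheaf. The following sieves are effective:
\begin{itemize}
\item the empty sieve on $\emptyset$;
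\item the sieve generated by a directed family of boxes with union $O$, because $\dia$ preserves directed unions;
\item the sieve generated by two boxes with union $O$, because Lemma \ref{connected} gives $Q(O)\simeq Q(O_1)\times_{Q(O_1\cap O_2)}Q(O_2)$.
\end{itemize}
Here we use that each of the three kinds of sieve is stable under restriction.

Let $R$ be any sieve with union $O$. The box $O$ is the directed union of the boxes $O'$ with $\overline{O'}\subseteq O$. By transitivity, it suffices to show that the restriction of $R$ to such an $O'$ is effective; we may assume $O'\neq\emptyset$. Finitely many members of $R$ cover $\overline{O'}$. These boxes and $O'$ constrain only the coordinates in some finite set $u$. Let $\delta$ be a Lebesgue number for the resulting cover of $\pi_u\overline{O'}$.

Cover the longest side of $\pi_uO'$ by two relatively open subintervals, each of at most two thirds of its length. This writes $O'$ as a union of two boxes. Repeat the operation on the pieces. After finitely many rounds, all pieces have projections of diameter less than $\delta$, and so belong to $R$. Transitivity now shows that the restriction of $R$ to $O'$ is effective.
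\end{proof}

Write $i\colon S\to X$, $j\colon T\to X$ and $j'\colon T\to K$ for the inclusions. To a sheaf $\F$ on $X$ we associate the sheaves
\[\F_S=i^*\F\ \text{ on }S,\qquad\F_K=j'_*j^*\F\ \text{ on }K,\qquad\F_N=\F_K|_N\ \text{ on }N.\]

\begin{lemma}\label{square}
For open sets $U\subseteq X$ such that $U_S$ is a box, we have
\[\F(U)\simeq\F_S(U_S)\times_{\F_N(\dia U_S)}\F_K(U_K),\]
naturally in $U$ and in $\F$. The map $\F_K(U_K)\to\F_N(\dia U_S)$ is restriction.
\end{lemma}

\begin{proof}
Evaluate (S2) at $U$, and note that $(j_*j^*\F)(U)=\F(U\cap T)=\F_K(U_K)$. It remains to identify $i^*j_*j^*\F$ on open boxes. This sheaf is the sheafification of
\[O\ \longmapsto\ \colim_{U_S=O}\F(U\cap T)\ =\ \colim_{W\cap N=\dia O}\F_K(W)\ \simeq\ \F_K[\dia O],\]
where $U$ runs through open subsets of $X$ and $W$ through open subsets of $K$.

An open box $O$ is a countable union of closed boxes, so $\dia O$ is $\sigma$-compact. Hence $\dia O$ has a $\sigma$-compact open neighbourhood $W_0$ inside the open set $T\cup\dia O$ of $K$. The space $W_0$ is paracompact, and $\dia O=W_0\cap N$ is closed in it. By (S3), the canonical map $\F_K[\dia O]\to\F_N(\dia O)$ is invertible. By Lemma \ref{boxsheaf}, our presheaf is thus already a sheaf on the open boxes. By (S1), sheafification does not change its values there.
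\end{proof}

Now let $B$ be a closed box, and let $C\subseteq K$ be a closed set with $C\cap N=\dia B$. Let $\Nb$ be the set of open $U\subseteq X$ such that $U_S$ is a box, $B\subseteq U_S$ and $C\subseteq U_K$. It is closed under finite intersections. We define
\[\Gamma_{B,C}(\F)=\colim_{U\in\Nb}\F(U).\]

\begin{proposition}\label{finitary}
The functor $\Gamma_{B,C}$ preserves filtered colimits.
\end{proposition}

\begin{proof}
The closures of the open boxes $O\supseteq B$ form a downward directed family with intersection $B$. Each $F\in N$ is compact, so $\dia B=\bigcap_O\dia\overline O$. Hence every open $W\subseteq K$ containing $\dia B$ contains $\dia O$ for one of these boxes. If moreover $C\subseteq W$, then $\langle O,W\rangle\in\Nb$.

It follows that, as $U$ runs through $\Nb$, the sets $U_S$, $\dia U_S$ and $U_K$ run through neighbourhood bases of $B$ in $S$, of $\dia B$ in $N$ and of $C$ in $K$. Filtered colimits commute with pullbacks, so Lemma \ref{square} gives
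\begin{equation}\label{gamma}
\Gamma_{B,C}(\F)\simeq\F_S[B]\times_{\F_N[\dia B]}\F_K[C].
\end{equation}

Let $\F=\colim_\lambda\F^\lambda$ be a filtered colimit, and put $\G=\colim_\lambda\F^\lambda_K$ in $\Sh(K)$. Restriction functors preserve colimits. So \eqref{gamma} and (S4) give
\begin{equation}\label{gamma2}
\colim_\lambda\Gamma_{B,C}(\F^\lambda)\simeq\F_S[B]\times_{(\G|_N)[\dia B]}\G[C].
\end{equation}
The canonical map $\G\to\F_K$ is invertible over $T$, so it can be identified with the unit $\G\to j'_*j'^*\G$. Apply (S2) on $K$, and take the colimit over the neighbourhoods of $C$. Since $C\cap N=\dia B$, we obtain
\[\G[C]\simeq(\G|_N)[\dia B]\times_{\F_N[\dia B]}\F_K[C].\]
Substituting this in \eqref{gamma2} and pasting the pullbacks, we find that the comparison map from \eqref{gamma2} to \eqref{gamma} is invertible.
\end{proof}

\begin{theorem}\label{continuous}
For every infinite set $J$, the topos and the $\infty$-topos of sheaves on $X_J$ are exponentiable.
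\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{criterion}. The open sets $U$ for which $U_S$ is a box form a basis closed under finite intersections, so they generate $\Sh(X)$ under colimits. Such a $U$ is the directed union of the sets $V=\langle U_S,W\rangle$, where $W$ is a $\sigma$-compact open set with $\dia U_S\subseteq W\subseteq U_K$. Note that $V_K=W$. Directed unions of open sets are colimits in $\Sh(X)$. Therefore $\Sh(X)$ is generated by the open sets $V$ for which $V_S$ is a box and $V_K$ is $\sigma$-compact.

By Proposition \ref{basic} and the $\sigma$-compactness of $V_S$ and $V_K$, such a $V$ is the union of a sequence $V^0\Subset V^1\Subset\cdots$ in which each $V^n_S$ is a box. Fix $n$. The set $\overline{V^n_K}\cap N$ is a compact subset of $\dia V^{n+1}_S$. Moreover, $V^{n+1}_S$ is the directed union of the interiors of the closed boxes that it contains. So there is a closed box $B$ with
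\[V^n_S\subseteq B\subseteq V^{n+1}_S\qquad\text{and}\qquad\overline{V^n_K}\cap N\subseteq\dia B.\]
Put $C=\overline{V^n_K}\cup\dia B$, so that $C\cap N=\dia B$. Then $V^{n+1}$ belongs to the corresponding family $\Nb$, and every member of $\Nb$ contains $V^n$. Hence restriction factors naturally as
\[\F(V^{n+1})\longrightarrow\Gamma_{B,C}(\F)\longrightarrow\F(V^n),\]
and Proposition \ref{finitary} completes the proof.
\end{proof}

If $\Sh(X)$ is a retract of a topos $\Y$, the two inverse image functors exhibit $\Op(X)$ as a frame retract of the frame of subterminal objects of $\Y$. Combining Lemma \ref{subterminal} with Theorems \ref{noretract} and \ref{continuous}, we obtain our main result.

\begin{theorem}\label{main}
Let $|J|\geq\aleph_2$, and let $X=X_J$.
\begin{enumerate}
\item The frame $\Op(X)$ is continuous, but it is not a retract of an algebraic frame.
\item The topos of sheaves on $X$ is exponentiable, but it is not a retract of a locally finitely presentable topos.
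\item The $\infty$-topos of sheaves on $X$ is exponentiable, but it is not a retract of a compactly generated $\infty$-topos.
\end{enumerate}
\end{theorem}

\section{Continuous frames of weight at most $\aleph_1$}\label{weight}

Let $Z$ be a non-empty locally compact sober space. We shall build a distributive semilattice whose elements carry real-valued functions on $Z$. Working with functions instead of open sets allows us to make small errors and correct them in a limit.

\subsection*{Dini functions}

A lower semicontinuous function $f\colon Z\to[0,1]$ is a \emph{Dini function} if it has the following property. Whenever $(g_i)$ is a directed family of lower semicontinuous functions $Z\to[0,1]$ with $f\leq\sup_ig_i$, and $\varepsilon>0$, there is an $i$ with $f\leq g_i+\varepsilon$. We write $\Delta$ for the set of Dini functions, and $\|\cdot\|$ for the supremum norm. An empty maximum is $0$.

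\begin{lemma}\label{dini}
\begin{enumerate}
\item $\Delta$ is closed under finite maxima and uniform limits.
\item A lower semicontinuous $f\colon Z\to[0,1]$ lies in $\Delta$ if and only if $\{f>t\}\ll\{f>t'\}$ whenever $0\leq t'<t$.
\item Every lower semicontinuous $g\colon Z\to[0,1]$ is the directed supremum of the Dini functions below it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Closure under finite maxima is clear. Let $f$ be a uniform limit of Dini functions, and suppose $f\leq\sup_ig_i$. Take $f'\in\Delta$ with $\|f-f'\|\leq\varepsilon$. Then $f'\leq\sup_i\min(1,g_i+\varepsilon)$, so $f\leq g_i+3\varepsilon$ for some $i$.

(2) Let $f\in\Delta$; we may assume $t'<1$. Given a directed open cover $(U_i)$ of $\{f>t'\}$, let $g_i$ be $1$ on $U_i$ and $t'$ elsewhere. For some $i$ we have $f\leq g_i+(t-t')$, and then $\{f>t\}\subseteq U_i$.

Conversely, assume the condition and let $f\leq\sup_ig_i$. For large $i$ we have $\{f>(m+1)\varepsilon\}\subseteq\{g_i>m\varepsilon\}$ for all integers $m\geq0$, since only finitely many of the sets on the left are non-empty. Hence $f\leq g_i+2\varepsilon$.

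(3) Let $0<t<g(z)$. By interpolation there are open sets $V_q$, for rational $q\in[0,1]$, with $V_0=\{g>t\}$, with $z\in V_1$, and with $V_{q'}\ll V_q$ for $q<q'$. The function $f(y)=t\cdot\sup\{q\mid y\in V_q\}$ is Dini by (2). It satisfies $f\leq g$ and $f(z)=t$. Directedness follows from (1).
\end{proof}

We shall use (3) in the following form.
\begin{itemize}
\item[$(\ast)$] Let $f\in\Delta$ and $\varepsilon>0$. If $f\leq\max_lg_l$ for finitely many lower semicontinuous $g_l\colon Z\to[0,1]$, then $f\leq\varepsilon+\max_lk_l$ for all sufficiently large Dini functions $k_l\leq g_l$.
\end{itemize}

\subsection*{Extending measured semilattices}

\begin{definition}
A \emph{measured semilattice} $(D,f)$ is a countable distributive semilattice $D$ with a homomorphism $f\colon D\to\Delta$, written $d\mapsto f_d$. An \emph{extension} $\iota\colon(D,f)\to(D',f')$ is a homomorphism, not necessarily injective, with $f'\circ\iota=f$.
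\end{definition}

The next result realises an approximate finite decomposition by an exact one.

\begin{proposition}\label{extension}
Let $(D,f)$ be a measured semilattice, $(d_p)_{p\in P}$ a finite family in $D$, and $\varepsilon>0$. Write $f_p=f_{d_p}$. Let $E$ be a finite set, and for $e\in E$ let $\theta(e)\subseteq P$ and $k_e\in\Delta$ be given such that:
\begin{itemize}
\item[\rm(a)] $k_e\leq f_p$ whenever $p\in\theta(e)$;
\item[\rm(b)] for all $p\in P$ and $z\in Z$ there is an $e$ with $\theta(e)=\{p\}$ and $f_p(z)\leq k_e(z)+\varepsilon$.
\end{itemize}
Then there are an extension $\iota\colon(D,f)\to(D',f')$ and elements $d'_e\in D'$ with
\[\iota(d_p)=\bigvee\{d'_e\mid p\in\theta(e)\}\qquad\text{and}\qquad\|f'_{d'_e}-k_e\|\leq2\varepsilon.\]
\end{proposition}

\begin{proof}
Write $D=\colim_n2^{P_n}$, with $P_0=P$ and $\{p\}\mapsto d_p$. For $p\in P_n$, let $f_p$ be the function attached to the image of $\{p\}$ in $D$. Call the elements of the image of $\{p\}$ in $2^{P_{n+1}}$ the \emph{children} of $p$. Then $f_p$ is the maximum of the $f_q$ over the children $q$ of $p$. For $\Theta\subseteq P_{n+1}$, let $\parents\Theta$ be the set of those $p\in P_n$ that have a child in $\Theta$.

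Put $\varepsilon_n=2^{-n}\varepsilon$. We construct finite sets $E_n$, together with $\theta$ and $k$, satisfying (a) and (b) for $P_n$ and $\varepsilon_n$. We start with $E_0=E$. Given $E_n$, let
\[E_{n+1}=\Big\{(\Pi,\Theta)\ \Big|\ \Pi\subseteq E_n,\ \Theta\subseteq P_{n+1},\ \bigcup_{e\in\Pi}\theta(e)=\parents\Theta\Big\}.\]
Set $\theta(\Pi,\Theta)=\Theta$, and call $(\Pi,\Theta)$ a \emph{child} of each $e\in\Pi$. Define a lower semicontinuous function by
\[g_{(\Pi,\Theta)}=\min\big(\{1\}\cup\{k_e+\varepsilon_n\mid e\in\Pi\}\cup\{f_q\mid q\in\Theta\}\big).\]

Fix $z\in Z$, and for each $p\in P_n$ choose $e_p\in E_n$ as in (b). We make two observations.

First, for $q\in P_{n+1}$ the pair $e'=(\{e_p\mid p\in\parents\{q\}\},\{q\})$ lies in $E_{n+1}$. For each $p\in\parents\{q\}$ we have $k_{e_p}(z)+\varepsilon_n\geq f_p(z)\geq f_q(z)$. Hence $g_{e'}(z)=f_q(z)$.

Second, let $e\in E_n$ and suppose $t:=k_e(z)>0$. Put $\Theta=\{q\in P_{n+1}\mid f_q(z)\geq t\}$. Then $\parents\Theta=\{p\in P_n\mid f_p(z)\geq t\}$, and this set contains $\theta(e)$ by (a). So $e'=(\{e\}\cup\{e_p\mid p\in\parents\Theta\},\Theta)$ is a child of $e$, and $g_{e'}(z)\geq t$.

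As $z$ was arbitrary, these observations give
\[f_q\leq\max\{g_{e'}\mid\theta(e')=\{q\}\},\qquad k_e\leq\max\{g_{e'}\mid e'\text{ a child of }e\},\]
and the first maximum is over a non-empty set. By $(\ast)$ we can choose Dini functions $k_{e'}\leq g_{e'}$ for which these finitely many inequalities still hold, up to an error $\varepsilon_{n+1}$, with $k_{e'}$ in place of $g_{e'}$. Then (a) and (b) hold at level $n+1$. Since $k_{e'}\leq k_e+\varepsilon_n$ for every child $e'$ of $e$, we also have
\begin{equation}\label{cauchy}
\big\|k_e-\max\{k_{e'}\mid e'\text{ a child of }e\}\big\|\leq\varepsilon_n.
\end{equation}

Let $D'=\colim_n2^{E_n}$, where a subset is sent to the set of children of its members. This is a countable distributive semilattice. For $a\subseteq E_n$, let $a_m\subseteq E_m$ be its image at level $m\geq n$. By \eqref{cauchy}, the functions $\max_{e\in a_m}k_e$ converge uniformly. Their limit is a Dini function within $2\varepsilon_n$ of $\max_{e\in a}k_e$. These limits define a homomorphism $f'\colon D'\to\Delta$.

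Define $\iota_n\colon2^{P_n}\to2^{E_n}$ by $\iota_n(b)=\{e\mid\theta(e)\cap b\neq\emptyset\}$. The equation in the definition of $E_{n+1}$ says exactly that the $\iota_n$ commute with the transition maps. So they induce $\iota\colon D\to D'$. By (a) and (b),
\[\Big\|\max_{e\in\iota_n(b)}k_e-\max_{p\in b}f_p\Big\|\leq\varepsilon_n,\]
and letting $n$ grow gives $f'\circ\iota=f$. Finally, take for $d'_e$ the image in $D'$ of $\{e\}\subseteq E_0$.
\end{proof}

\subsection*{The retraction}

For an element $d$ of a measured semilattice and an open set $U$, put
\[\rho(d)=\{f_d>\tfrac12\},\qquad d\lhd U\iff\{f_d>t\}\subseteq U\text{ for some }t\in[0,\tfrac12).\]
Both notions depend only on $f_d$, so they are unaffected by extensions.

\begin{lemma}\label{tasks}
Each of the following problems in a measured semilattice has a solution in some extension.
\begin{enumerate}
\item Given $d\lhd U_1\cup U_2$, find $d_1\lhd U_1$ and $d_2\lhd U_2$ with $d=d_1\vee d_2$.
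\item Given $d_1,\dots,d_m$ with $m\geq0$, and open sets with $V\ll U\cap\rho(d_1)\cap\dots\cap\rho(d_m)$, find $d\leq d_1,\dots,d_m$ with $d\lhd U$ and $V\subseteq\rho(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $0<\varepsilon<\frac18$ with $\{f_d>\frac12-4\varepsilon\}\subseteq U_1\cup U_2$. Let $g_i$ equal $f_d$ on $U_i$, and $\min(f_d,\frac12-4\varepsilon)$ elsewhere. These functions are lower semicontinuous, and their maximum is $f_d$. By $(\ast)$, choose Dini functions $k_i\leq g_i$ with $f_d\leq\varepsilon+\max(k_1,k_2)$. Apply Proposition \ref{extension} to the one-element family $d$, with $E=\{1,2\}$ and $\theta(1)=\theta(2)=P$. The function attached to $d'_i$ is at most $\frac12-2\varepsilon$ outside $U_i$, so $d'_i\lhd U_i$.

(2) Let $g$ be the minimum of $f_{d_1},\dots,f_{d_m}$ and the characteristic function of $U$. Then $V\ll\{g>\frac12\}$. By Lemma \ref{dini}, there are a Dini function $k\leq g$ and $0<\varepsilon<\frac18$ with $V\subseteq\{k>\frac12+2\varepsilon\}$. Apply Proposition \ref{extension} with $P=\{1,\dots,m\}$ and $E=P\sqcup\{e\}$, where
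\[\theta(p)=\{p\},\quad k_p=f_{d_p},\qquad\theta(e)=P,\quad k_e=k.\]
The element $d'_e$ lies below each $\iota(d_p)$. Its function exceeds $\frac12$ on $V$, and is less than $\frac14$ outside $U$.
\end{proof}

\begin{theorem}\label{small}
Every continuous frame of weight at most $\aleph_1$ is a retract of an algebraic frame.
\end{theorem}

\begin{proof}
The one-element frame is algebraic. So we may assume that the frame is $\Op(Z)$ with $Z$ as above, and that $Z$ has a basis $\B$ of size at most $\aleph_1$ closed under finite unions.

A measured semilattice poses at most $\aleph_1$ problems of the kinds in Lemma \ref{tasks} with $U$, $U_1$, $U_2$ and $V$ in $\B$. Starting from $\{0\}$, build an $\omega_1$-sequence of extensions, solving one problem at each successor stage and taking colimits at limit stages. All stages remain countable. Since $\aleph_1\cdot\aleph_1=\aleph_1$, we can arrange that each problem posed at any stage is solved at a later one. The colimit is a distributive semilattice $D$ with a homomorphism $f\colon D\to\Delta$. Any finite family in $D$ comes from some stage, so all these problems have solutions in $D$.

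Define $\sigma\colon\Op(Z)\to\Idl(D)$ and $\rho\colon\Idl(D)\to\Op(Z)$ by
\[\sigma(U)=\{d\in D\mid d\lhd U\},\qquad\rho(I)=\bigcup_{d\in I}\rho(d).\]
The map $\sigma$ clearly preserves finite meets, and it preserves directed joins by Lemma \ref{dini}(2). The solutions of the first kind of problem show that it preserves binary joins of members of $\B$. Every open set is a directed union of such members, so $\sigma$ preserves all non-empty joins.

The map $\rho$ preserves joins because $f$ is a homomorphism, and $\rho\sigma(U)\subseteq U$. The solutions of the second kind of problem with $m=0$ give $\rho\sigma(U)=U$; in particular $\rho$ preserves the top element. Those with $m=2$ give $\rho(I)\cap\rho(I')\subseteq\rho(I\cap I')$. Hence $\rho$ is a frame homomorphism.

It remains to adjust the bottom element. The ideals containing $\sigma(\emptyset)$ form a frame $L$. It is algebraic, being generated by the compact elements $\sigma(\emptyset)\vee{\downarrow}d$. Then $\sigma\colon\Op(Z)\to L$ is a frame homomorphism. So is the restriction of $\rho$ to $L$, since $\rho\sigma(\emptyset)=\emptyset$. Their composite is the identity.
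\end{proof}

Together with Proposition \ref{basic} and Theorem \ref{main}, this determines the threshold for locales.

\begin{corollary}
The least weight of a continuous frame that is not a retract of an algebraic frame is $\aleph_2$. In particular, $X_J$ is a retract of a sober space with a basis of compact open sets if and only if $|J|\leq\aleph_1$.
\end{corollary}

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}\small

\item M. Anel and D. Lejay [2018], Exponentiable higher toposes, arXiv:1802.10425.

\item K. Aoki [2025], Very Schwartz coidempotents and continuous spectrum, arXiv:2505.04817.

\item S. Bulman-Fleming and K. McDowell [1978], Flat semilattices, \emph{Proc. Amer. Math. Soc.} 72, 228--232.

\item A. I. Efimov [2024], K-theory and localizing invariants of large categories, arXiv:2405.12169.

\item G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott [2003], \emph{Continuous lattices and domains}, Cambridge University Press.

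\item K. R. Goodearl and F. Wehrung [2001], Representations of distributive semilattices in ideal lattices of various algebraic structures, \emph{Algebra Universalis} 45, 71--102.

\item H. Harnisch and E. Kirchberg [2005], The inverse problem for primitive ideal spaces, preprint, arXiv:2401.05917.

\item M. Hoyois [2014], A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula, \emph{Algebr. Geom. Topol.} 14, 3603--3658.

\item A. P. Huhn [1989], On the representation of distributive algebraic lattices II and III, \emph{Acta Sci. Math. (Szeged)} 53, 3--18.

\item J. M. E. Hyland [1981], Function spaces in the category of locales, in: \emph{Continuous lattices}, Lecture Notes in Math. 871, Springer, 264--281.

\item P. T. Johnstone [1982], \emph{Stone spaces}, Cambridge University Press.

\item P. T. Johnstone and A. Joyal [1982], Continuous categories and exponentiable toposes, \emph{J. Pure Appl. Algebra} 25, 255--296.

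\item G. Lehner [2026], Algebraic $K$-theory of stably compact spaces, arXiv:2602.18245.

\item J. Lurie [2009], \emph{Higher topos theory}, Annals of Math. Studies 170, Princeton University Press.

\item J. Lurie [2017], \emph{Higher algebra}, book manuscript.

\item J. Lurie [2018], \emph{Spectral algebraic geometry}, book manuscript.

\item K. A. Ross and A. H. Stone [1964], Products of separable spaces, \emph{Amer. Math. Monthly} 71, 398--403.

\item P. R\r{u}\v{z}i\v{c}ka [2008], Free trees and the optimal bound in Wehrung's theorem, \emph{Fund. Math.} 198, 217--228.

\item L. B. Shapiro [1976], The space of closed subsets of $D^{\aleph_2}$ is not a dyadic bicompact, \emph{Soviet Math. Dokl.} 17, 937--941.

\item F. Wehrung [2007], A solution to Dilworth's congruence lattice problem, \emph{Adv. Math.} 216, 610--625.

\end{list}

\end{document}
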